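\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf Colliding leaky quantum layers as a regular perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorems of Kondej and Krej\v{c}i\v{r}\'{\i}k
on two complex delta interactions carried by parallel hypersurfaces
that merge: norm-resolvent convergence at the linear rate
and the first-order expansion of simple and semisimple eigenvalues,
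in every dimension.
An explicit Lipschitz multiplier moves both interactions
onto the limiting hypersurface.
What remains is a form perturbation of the size of the separation,
to which ordinary first-order perturbation theory applies.
\end{abstract}

\section{Introduction}

An electron in a thin semiconductor film is attracted to the film
but can tunnel out of it.
Both features are retained by a Schr\"odinger operator whose potential
is a multiple of the surface measure of a hypersurface.
Such \emph{leaky} structures have been much studied since the work
of Exner and Ichinose~\cite{EI}; see~\cite{E} for a survey.
Non-real couplings account for gain and loss of particles.

Our subject is the behaviour of the spectrum when two parallel films merge.
Kondej~\cite{K} determined it for concentric circles by separating variables.
Kondej and Krej\v{c}i\v{r}\'{\i}k~\cite{KK} treated general hypersurfaces
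and complex couplings, and we know of no other proof in that generality.
(The recent study~\cite{Kam} of concentric spheres
analyses the opposite regime of large separation.)
The aim of this paper is to derive the main theorems of~\cite{KK}
from a single integration by parts.

The setting is as follows.
Let $\Omega\subset\R^d$, $d\ge1$, be open, bounded and smooth,
with boundary~$\Sigma_0$ and outer unit normal~$n$.
Put $\Sigma_t:=\{q+t\,n(q):q\in\Sigma_0\}$.
For $\alpha_\pm\in\C$ and small $\eps\ge0$, consider in $L^2(\R^d)$
the operator
$$
  H_\eps:=-\Delta+\alpha_+\,\delta_{\Sigma_{+\eps}}
  +\alpha_-\,\delta_{\Sigma_{-\eps}} \,,
$$
defined through its form in Section~\ref{Sec.pre}.
Thus $H_0$ has one interaction, of strength $\alpha_++\alpha_-$, on~$\Sigma_0$.
We write $R_\eps(z):=(H_\eps-z)^{-1}$.
The first result is \cite[Thm.~1.1]{KK}.

\begin{theorem}\label{Thm.res}
If $z\notin\sigma(H_0)$, then $z\notin\sigma(H_\eps)$
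for all sufficiently small~$\eps$, and
$$
  \|R_\eps(z)-R_0(z)\|_{L^2(\R^d)\to L^2(\R^d)}=O(\eps)
  \qquad\text{as}\quad\eps\to0 \,.
$$
\end{theorem}

An eigenvalue is \emph{discrete} if it is isolated in the spectrum
and its Riesz projection has finite rank.
This rank is the algebraic multiplicity,
and the eigenvalue is \emph{simple} if the rank is one.
Let $\partial_n^\pm$ be the one-sided derivative on~$\Sigma_0$
in the direction~$\pm n$, understood as a trace.
Let $K_1$ be the first mean curvature, with the sign convention
$(d-1)K_1=-\Div_{\Sigma_0}n$.
For $d=1$ this quantity is zero and surface integrals are finite sums.
The second result is \cite[Thm.~1.2]{KK}.

\begin{theorem}\label{Thm.simple}
Let $\lambda_0$ be a simple discrete eigenvalue of~$H_0$
with eigenfunction~$\psi_0$. Then $\int_{\R^d}\psi_0^2\ne0$.
There is $r>0$ such that, for all sufficiently small~$\eps$,
the spectrum of~$H_\eps$ in the disc $|z-\lambda_0|<r$
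consists of one simple discrete eigenvalue~$\lambda_\eps$.
It satisfies
$$
  \lambda_\eps=\lambda_0+\lambda_0'\,\eps+O(\eps^2)
  \qquad\text{as}\quad\eps\to0 \,,
$$
where
\begin{equation}\label{coefficient}
  \lambda_0':=\frac{\displaystyle\int_{\Sigma_0}\Big(
  \alpha_+\partial_n^+\psi_0^2+\alpha_-\partial_n^-\psi_0^2
  -\big[\alpha_+^2+\alpha_-^2+(\alpha_+-\alpha_-)(d-1)K_1\big]\psi_0^2\Big)}
  {\displaystyle\int_{\R^d}\psi_0^2} \,.
\end{equation}
\end{theorem}

The same argument gives the extension to semisimple eigenvalues
\cite[Thm.~5.3]{KK}, see Theorem~\ref{Thm.deg}.
There we also improve the remainder from $o(\eps)$ to $O(\eps^2)$
when the first-order matrix is diagonalisable.

The difficulty is that, on $H^1(\R^d)$, the forms of~$H_\eps$ and~$H_0$
differ by order~$\sqrt\eps$,
so that second-order effects contribute to~$\lambda_0'$.
The proof in~\cite{KK} deals with this through
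$H^2$-estimates uniform in~$\eps$,
smoothness of the eigenfunctions to all orders,
and their uniform convergence on~$\Sigma_{\pm\eps}$,
which needs separate arguments for $d\ge3$, $d=2$ and $d=1$.
We use none of these steps. Instead we multiply all functions by
\begin{equation}\label{gauge}
  g_\eps(x):=
  \begin{cases}
    \exp\big(-\alpha_+\min\{\dist(x,\Sigma_0),\eps\}\big)
      &\text{if } x\notin\Omega \,,\\
    \exp\big(-\alpha_-\min\{\dist(x,\Sigma_0),\eps\}\big)
      &\text{if } x\in\Omega \,.
  \end{cases}
\end{equation}
The kinks of~$g_\eps$ on~$\Sigma_{\pm\eps}$ cancel the two interactions,
and its kink on~$\Sigma_0$ creates the limiting one.
The price is a weight $g_\eps^2=1+O(\eps)$
and a bounded potential in a layer of width~$2\eps$.
Both are form perturbations of order~$\eps$.

Substitutions of this type are classical and go back to Jacobi.
Exponential factors remove Coulomb singularities in~\cite{HHS}
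and distributional potentials in~\cite{HL}.
Changes of unknown turn Robin into Neumann conditions
in \cite[Sec.~4.1]{KRRS} and \cite[Sec.~2]{Z}.
The computation in our Lemma~\ref{Lem.identity} is the one carried out
for smooth exponents in \cite[Sec.~1.5]{MZ}.
The use of Riesz projections is standard~\cite{Kato}
and also appears in~\cite{KK}.
Our contribution is the choice~\eqref{gauge},
which relocates the interactions,
and the observation that it makes the perturbation regular.
No result of~\cite{KK} is used in the proofs.

Section~\ref{Sec.pre} collects elementary facts about thin layers and forms.
Section~\ref{Sec.res} contains the basic identity
and the proof of Theorem~\ref{Thm.res}.
Its consequences for eigenfunctions are drawn in Section~\ref{Sec.efs},
and the eigenvalue expansions follow in Section~\ref{Sec.evs}.
An appendix checks~\eqref{coefficient} in a solvable case.

\section{Preliminaries}\label{Sec.pre}

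The spaces $L^2$ and $H^{\pm1}$ are over~$\R^d$ unless a domain is indicated,
and $C$ denotes constants independent of~$\eps$.
All pairings are \emph{bilinear}: the dot product involves no conjugation,
and $\langle u,v\rangle:=\int_{\R^d}uv$
extends to the duality between $H^{-1}$ and~$H^1$.

Let $\rho:=\dist(\cdot,\Sigma_0)$.
By the tubular neighbourhood theorem, we can fix $a>0$ such that
$(q,t)\mapsto q+t\,n(q)$ is a diffeomorphism
of $\Sigma_0\times[-2a,2a]$ onto $\{\rho\le2a\}$,
with $\rho(q+t\,n(q))=|t|$.
For $0<\eps\le2a$ define the layers
$$
  \Lambda_\eps^\pm:=\{q\pm t\,n(q):q\in\Sigma_0,\ 0<t<\eps\} \,.
$$
On $\Lambda_\eps^\pm$ the function~$\rho$ is smooth up to the boundary,
and $\nabla\rho=\pm n(q)$.
We write $\partial_\rho:=\nabla\rho\cdot\nabla$.
Traces on~$\Sigma_0$ are always taken from the layer under consideration,
so that
\begin{equation}\label{traces}
  \partial_\rho=\partial_n^\pm
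  \qquad\text{and}\qquad
  \Delta\rho=\pm\Div_{\Sigma_0}n=\mp(d-1)K_1
  \qquad\text{on }\Sigma_0 \,.
\end{equation}
For a vector field $X\in W^{1,1}(\Lambda_\eps^\pm)$,
the divergence theorem reads
\begin{equation}\label{div}
  \int_{\Lambda_\eps^\pm}\Div X
  =\int_{\Sigma_{\pm\eps}}X\cdot\nabla\rho-\int_{\Sigma_0}X\cdot\nabla\rho \,.
\end{equation}

\begin{lemma}\label{Lem.layer}
Let $0<\eps\le a$.
\begin{enumerate}
\item[\rm(i)]
Every $F\in W^{1,1}(\Lambda_a^\pm)$ satisfies
$\int_{\Lambda_\eps^\pm}|F|\le C\eps\,\|F\|_{W^{1,1}(\Lambda_a^\pm)}$.
\item[\rm(ii)]
If a vector field~$X$ and its divergence belong to $W^{1,1}(\Lambda_a^\pm)$, then
$$
  \int_{\Lambda_\eps^\pm}X\cdot\nabla\rho
  =\eps\int_{\Sigma_0}X\cdot\nabla\rho+O(\eps^2) \,.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume by density that $F$ is smooth.
On each normal segment,
$\sup_{(0,a)}|F|\le\int_0^a(a^{-1}|F|+|\partial_\rho F|)\,\D t$.
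Integrate this over $\Sigma_0\times(0,\eps)$, noting that the Jacobian
of the normal coordinates is bounded above and away from zero.

For (ii), put $\Phi(t):=\int_{\Sigma_{\pm t}}X\cdot\nabla\rho$.
By~\eqref{div} and (i) applied to $\Div X$, we have $\Phi(t)=\Phi(0)+O(t)$.
Since $|\nabla\rho|=1$, the integral in question
equals $\int_0^\eps\Phi(t)\,\D t$.
\end{proof}

We turn to the operators. For $0\le\eps\le2a$ and $u,v\in H^1$, set
$$
  h_\eps(u,v):=\int_{\R^d}\nabla u\cdot\nabla v
  +\sum_\pm\alpha_\pm\int_{\Sigma_{\pm\eps}}uv \,.
$$
The usual trace inequality
$\|u\|_{L^2(\Sigma_t)}^2\le\eta\|\nabla u\|_{L^2}^2+C_\eta\|u\|_{L^2}^2$,
valid for every $\eta>0$, shows that $h_\eps$ is bounded on~$H^1$ and that
\begin{equation}\label{coercive}
  \operatorname{Re}h_\eps(\bar u,u)-z_0\|u\|_{L^2}^2\ge\tfrac12\|u\|_{H^1}^2
\end{equation}
for a sufficiently negative~$z_0$.
Define $\hat H_\eps:H^1\to H^{-1}$ by
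$\langle\hat H_\eps u,v\rangle:=h_\eps(u,v)$.
Then $H_\eps$ is the restriction of~$\hat H_\eps$
to $\{u\in H^1:\hat H_\eps u\in L^2\}$.
This is the m-sectorial operator associated with the closed form
$h_\eps(\bar u,u)$ by \cite[Thm.~VI.2.1]{Kato},
which is the definition used in~\cite{KK}.

\begin{lemma}\label{Lem.iso}
We have $z\notin\sigma(H_\eps)$ if and only if
$\hat H_\eps-z:H^1\to H^{-1}$ is an isomorphism.
In that case $R_\eps(z)$ is the restriction of its inverse to~$L^2$.
\end{lemma}
\begin{proof}
If $\hat H_\eps-z$ is an isomorphism, its inverse restricted to~$L^2$
is a bounded inverse of $H_\eps-z$.
Conversely, let $z\notin\sigma(H_\eps)$.
Then $\hat H_\eps-z$ is injective, its kernel being that of $H_\eps-z$.
Given $f\in H^{-1}$, \eqref{coercive} and the Lax--Milgram lemma provide
$w\in H^1$ with $(\hat H_\eps-z_0)w=f$.
Then $u:=w+(z-z_0)R_\eps(z)w$ solves $(\hat H_\eps-z)u=f$.
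\end{proof}

\section{The norm-resolvent convergence}\label{Sec.res}

Let $g=g_\eps$ be the function~\eqref{gauge}.
It is Lipschitz, equals~$1$ on~$\Sigma_0$, and satisfies
$\|g^{\pm1}-1\|_{L^\infty}\le C\eps$.
Multiplication by~$g$ is therefore an isomorphism of~$H^1$
and, by duality, of~$H^{-1}$.
Moreover, $\nabla g=-\alpha_\pm\,g\,\nabla\rho$ in~$\Lambda_\eps^\pm$,
and $\nabla g=0$ almost everywhere else.
On~$\Lambda_{2a}^\pm$ we introduce the potential
$$
  V_\pm:=\alpha_\pm\Delta\rho-\alpha_\pm^2 \,,
$$
which is smooth up to the boundary and independent of~$\eps$.
The whole paper rests on the next identity.

\begin{lemma}\label{Lem.identity}
For $0<\eps\le2a$ and $u,v\in H^1$,
\begin{equation}\label{identity}
  h_\eps(gu,gv)=\int_{\R^d}g^2\,\nabla u\cdot\nabla v
  +(\alpha_++\alpha_-)\int_{\Sigma_0}uv
  +\sum_\pm\int_{\Lambda_\eps^\pm}g^2\,V_\pm\,uv \,.
\end{equation}
\end{lemma}
\begin{proof}
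Outside the layers, $\nabla(gu)\cdot\nabla(gv)=g^2\,\nabla u\cdot\nabla v$.
In $\Lambda_\eps^\pm$, with $F:=g^2uv\in W^{1,1}$,
\begin{align*}
  \nabla(gu)\cdot\nabla(gv)-g^2\,\nabla u\cdot\nabla v
  &=-\alpha_\pm\,g^2\,\partial_\rho(uv)+\alpha_\pm^2F\\
  &=-\alpha_\pm\,\partial_\rho F-\alpha_\pm^2F\\
  &=-\alpha_\pm\Div(F\,\nabla\rho)+V_\pm F \,.
\end{align*}
By~\eqref{div}, the divergence term integrates to
$\alpha_\pm\int_{\Sigma_0}uv-\alpha_\pm\int_{\Sigma_{\pm\eps}}F$.
The last integral cancels the corresponding surface term of $h_\eps(gu,gv)$.
\end{proof}

Now consider
$$
  A_\eps(z):=g\,(\hat H_\eps-z)\,g:H^1\to H^{-1} \,,
$$
so that
$\langle A_\eps(z)u,v\rangle=h_\eps(gu,gv)-z\langle gu,gv\rangle$
is symmetric in~$u$ and~$v$. Note that $A_0(z)=\hat H_0-z$.

\begin{proposition}\label{Prop.regular}
For $0<\eps\le a$ and $z\in\C$,
\begin{equation}\label{regular}
  \|A_\eps(z)-A_0(z)\|_{H^1\to H^{-1}}\le C\,(1+|z|)\,\eps \,.
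\end{equation}
If $\Gamma\subset\C\setminus\sigma(H_0)$ is compact,
then $\Gamma\cap\sigma(H_\eps)=\varnothing$ for all sufficiently small~$\eps$, and
\begin{equation}\label{corrected}
  \sup_{z\in\Gamma}\big\|g^{-1}R_\eps(z)-R_0(z)\big\|_{L^2\to H^1}=O(\eps) \,.
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{identity},
$$
  \big\langle(A_\eps(z)-A_0(z))u,v\big\rangle
  =\int_{\R^d}(g^2-1)(\nabla u\cdot\nabla v-z\,uv)
  +\sum_\pm\int_{\Lambda_\eps^\pm}g^2\,V_\pm\,uv \,.
$$
In the first integral, $|g^2-1|\le C\eps$.
To the others we apply Lemma~\ref{Lem.layer}(i) with
$\|uv\|_{W^{1,1}}\le C\|u\|_{H^1}\|v\|_{H^1}$.
This gives~\eqref{regular}.

By Lemma~\ref{Lem.iso}, $A_0(z)^{-1}:H^{-1}\to H^1$ exists for $z\in\Gamma$.
It is continuous in~$z$, hence bounded on~$\Gamma$.
For small~$\eps$, the Neumann series shows that $A_\eps(z)$ is invertible, with
$$
  \sup_{z\in\Gamma}\big\|A_\eps(z)^{-1}-A_0(z)^{-1}\big\|_{H^{-1}\to H^1}=O(\eps) \,.
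$$
By Lemma~\ref{Lem.iso} again, $z\notin\sigma(H_\eps)$ and
$g^{-1}R_\eps(z)=A_\eps(z)^{-1}g$ on~$L^2$.
Since $\|g-1\|_{L^\infty}\le C\eps$, we obtain~\eqref{corrected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.res}]
Use~\eqref{corrected} and $\|g-1\|_{L^\infty}\le C\eps$ in
$$
  R_\eps(z)-R_0(z)=g\,\big(g^{-1}R_\eps(z)-R_0(z)\big)+(g-1)R_0(z) \,.
  \qedhere
$$
\end{proof}

\section{Convergence and regularity of eigenfunctions}\label{Sec.efs}

From now on, $\lambda_0$ is a discrete eigenvalue of~$H_0$ of multiplicity~$k$
which is \emph{semisimple}, meaning that the range of its Riesz projection
consists of eigenfunctions. Simple eigenvalues are the case $k=1$.
Choose $r>0$ such that $\lambda_0$ is the only point of $\sigma(H_0)$
with $|z-\lambda_0|\le r$.
By Proposition~\ref{Prop.regular}, the Riesz projection
$$
  P_\eps:=-\frac1{2\pi i}\oint_{|z-\lambda_0|=r}R_\eps(z)\,\D z
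$$
is defined for all small $\eps\ge0$.
Its range lies in the domain of~$H_\eps$ and is invariant,
and the spectrum of~$H_\eps$ inside the circle is that of
the restriction of~$H_\eps$ to $\Ran P_\eps$ \cite[Thm.~III.6.17]{Kato}.

Like $h_0$ and $R_0(z)$, the projection~$P_0$ is symmetric
with respect to $\langle\cdot,\cdot\rangle$.
If $\psi\in\Ran P_0$ pairs to zero with all of $\Ran P_0$, then
$\langle\psi,f\rangle=\langle\psi,P_0f\rangle=0$ for every $f\in L^2$,
so $\psi=0$.
The pairing is thus non-degenerate on $\Ran P_0$,
and there is a basis of eigenfunctions $\psi^1,\dots,\psi^k$ with
\begin{equation}\label{basis}
  \langle\psi^i,\psi^j\rangle=\delta_{ij} \,.
\end{equation}
We fix any such basis.

\begin{corollary}\label{Cor.basis}
The functions $u_\eps^j:=g^{-1}P_\eps\psi^j$ satisfy
$\|u_\eps^j-\psi^j\|_{H^1}=O(\eps)$.
For small~$\eps$, the functions $gu_\eps^1,\dots,gu_\eps^k$
form a basis of $\Ran P_\eps$.
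\end{corollary}
\begin{proof}
Integrating~\eqref{corrected} over the circle gives
$\|g^{-1}P_\eps-P_0\|_{L^2\to H^1}=O(\eps)$, which is the first claim.
It also gives $\|P_\eps-P_0\|_{L^2\to L^2}<1$ for small~$\eps$.
Each of the two projections is then injective on the range of the other,
so $P_\eps$ maps $\Ran P_0$ bijectively onto $\Ran P_\eps$.
\end{proof}

The only regularity we need concerns the limiting eigenfunctions,
and it too follows from~\eqref{identity}.

\begin{lemma}\label{Lem.residual}
Let $H_0\psi=\lambda_0\psi$. For $0<\eps\le2a$ and $v\in H^1$,
\begin{equation}\label{residual}
  \langle A_\eps(\lambda_0)\psi,v\rangle
  =\sum_\pm\int_{\Lambda_\eps^\pm}
  g^2\,\big(2\alpha_\pm\partial_\rho\psi+V_\pm\psi\big)\,v \,.
\end{equation}
Moreover, $\psi\in H^2(\Lambda_a^\pm)$.
\end{lemma}
\begin{proof}
The eigenvalue equation $h_0(\psi,g^2v)=\lambda_0\langle\psi,g^2v\rangle$ reads
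$$
  \int_{\R^d}g^2\,(\nabla\psi\cdot\nabla v-\lambda_0\psi v)
  +(\alpha_++\alpha_-)\int_{\Sigma_0}\psi v
  =\sum_\pm2\alpha_\pm\int_{\Lambda_\eps^\pm}g^2\,v\,\partial_\rho\psi \,.
$$
Inserting it in~\eqref{identity} gives~\eqref{residual}.

Now take $\eps=2a$ and $v=g^{-1}\varphi$,
where $\varphi\in C_0^\infty(U)$ and $U:=\{\rho<2a\}$.
As $\varphi$ vanishes on~$\Sigma_{\pm2a}$,
the left side of~\eqref{residual} is
$\int_U(\nabla(g\psi)\cdot\nabla\varphi-\lambda_0\,g\psi\varphi)$.
The right side is the integral of~$\varphi$ against an $L^2$ function.
Hence $\Delta(g\psi)\in L^2(U)$ in the sense of distributions.
An $H^1(U)$ function whose Laplacian is in $L^2(U)$
belongs to $H^2_{\rm loc}(U)$ \cite[Sec.~6.3.1, Thm.~1]{Evans}.
Finally, $g^{-1}=e^{\alpha_\pm\rho}$ is smooth up to the boundary
of~$\Lambda_a^\pm$.
\end{proof}

\section{Eigenvalue asymptotics}\label{Sec.evs}

Let $S=(s_{ij})$ be the $k\times k$ matrix with entries
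\begin{multline}\label{matrix}
  s_{ij}:=\int_{\Sigma_0}\Big(
  \alpha_+\partial_n^+(\psi^i\psi^j)+\alpha_-\partial_n^-(\psi^i\psi^j)\\
  -\big[\alpha_+^2+\alpha_-^2+(\alpha_+-\alpha_-)(d-1)K_1\big]\psi^i\psi^j\Big) \,.
\end{multline}

\begin{lemma}\label{Lem.entries}
We have $\langle A_\eps(\lambda_0)\psi^i,\psi^j\rangle=\eps\,s_{ij}+O(\eps^2)$.
\end{lemma}
\begin{proof}
Put $w:=\psi^i\psi^j$.
The left side is symmetric in~$i$ and~$j$,
so averaging~\eqref{residual} over the two orders gives
$$
  \langle A_\eps(\lambda_0)\psi^i,\psi^j\rangle
  =\sum_\pm\int_{\Lambda_\eps^\pm}X_\pm\cdot\nabla\rho \,,
  \qquad
  X_\pm:=e^{-2\alpha_\pm\rho}\,\big(\alpha_\pm\nabla w+V_\pm w\,\nabla\rho\big) \,.
$$
The fields~$X_\pm$ do not depend on~$\eps$.
Since $\psi^i,\psi^j\in H^2(\Lambda_a^\pm)$, each of
$$
  w \,,\qquad \nabla w \,,\qquad
  \Delta w=2\,\nabla\psi^i\cdot\nabla\psi^j-2\lambda_0w
$$
belongs to $W^{1,1}(\Lambda_a^\pm)$.
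So do $X_\pm$ and $\Div X_\pm$,
which are combinations of these with smooth coefficients.
Thus Lemma~\ref{Lem.layer}(ii) applies. By~\eqref{traces},
$$
  X_\pm\cdot\nabla\rho
  =\alpha_\pm\partial_n^\pm w-\big[\alpha_\pm^2\pm\alpha_\pm(d-1)K_1\big]w
  \qquad\text{on }\Sigma_0 \,,
$$
and summing over the two signs yields~\eqref{matrix}.
\end{proof}

\begin{proposition}\label{Prop.matrix}
In the basis $gu_\eps^1,\dots,gu_\eps^k$,
the restriction of $H_\eps$ to $\Ran P_\eps$ has the matrix
$\lambda_0I+\eps\,S+O(\eps^2)$.
\end{proposition}
\begin{proof}
Define $M=(m_{lj})$ by
$(H_\eps-\lambda_0)\,gu_\eps^j=\sum_l m_{lj}\,gu_\eps^l$.
Pairing with $g\psi^i\in H^1$, we get
$$
  \langle A_\eps(\lambda_0)\psi^i,u_\eps^j\rangle
  =\sum_l\langle g\psi^i,gu_\eps^l\rangle\,m_{lj} \,.
$$
On the right, $\langle g\psi^i,gu_\eps^l\rangle=\delta_{il}+O(\eps)$
by~\eqref{basis} and Corollary~\ref{Cor.basis}.
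On the left, $\|A_\eps(\lambda_0)\psi^i\|_{H^{-1}}=O(\eps)$
by~\eqref{regular}, because $A_0(\lambda_0)\psi^i=0$.
Since $\|u_\eps^j-\psi^j\|_{H^1}=O(\eps)$,
replacing $u_\eps^j$ by~$\psi^j$ there costs $O(\eps^2)$.
Lemma~\ref{Lem.entries} now gives
$\eps\,S+O(\eps^2)=(I+O(\eps))\,M$, whence $M=\eps\,S+O(\eps^2)$.
\end{proof}

\subsection{Simple eigenvalues}

\begin{proof}[Proof of Theorem~\ref{Thm.simple}]
Here $k=1$. By~\eqref{basis}, $\int_{\R^d}\psi_0^2\ne0$ and
$(\psi^1)^2=\psi_0^2/\int_{\R^d}\psi_0^2$, so $s_{11}=\lambda_0'$.
By Corollary~\ref{Cor.basis}, $P_\eps$ has rank one.
The spectrum of~$H_\eps$ in the disc is therefore one simple discrete eigenvalue,
and Proposition~\ref{Prop.matrix} is its expansion.
\end{proof}

\subsection{Degenerate eigenvalues}

\begin{theorem}\label{Thm.deg}
Let $\lambda_0$ be a semisimple discrete eigenvalue of~$H_0$ of multiplicity~$k$,
with eigenfunctions normalised by~\eqref{basis}.
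Let $\lambda_1',\dots,\lambda_k'$ be the eigenvalues of the matrix~\eqref{matrix}.
There is $r>0$ such that, for all sufficiently small~$\eps$,
the spectrum of~$H_\eps$ in the disc $|z-\lambda_0|<r$
consists of $k$ discrete eigenvalues, which can be numbered so that
$$
  \lambda_\eps^i=\lambda_0+\lambda_i'\,\eps+o(\eps) \,,\qquad i=1,\dots,k \,.
$$
All eigenvalues are counted with algebraic multiplicity.
If $S$ is diagonalisable, in particular if $\alpha_\pm\in\R$,
the remainder is $O(\eps^2)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{Prop.matrix}, the numbers $(\lambda_\eps^i-\lambda_0)/\eps$
are the eigenvalues of a matrix $S+O(\eps)$.
They converge to those of~$S$,
by continuity of the roots of the characteristic polynomial.
If $S$ is diagonalisable, Gershgorin's theorem in an eigenbasis of~$S$
shows that the rate is $O(\eps)$.
For real couplings, the eigenspace has a real orthonormal basis,
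for which $S$ is real symmetric.
Any other basis satisfying~\eqref{basis} gives a similar matrix
$Q^{\mathsf T}SQ$, with $Q^{\mathsf T}Q=I$.
\end{proof}

\appendix
\section{Appendix: Two points on the line}

Our proofs use only that $\Sigma_0$ is compact,
so they also cover $\Omega=(-\infty,0)$ and $\Sigma_0=\{0\}$.
This case provides a check of the signs.
Let $\alpha:=\alpha_++\alpha_-$ have negative real part.
Then $\lambda_0=-\alpha^2/4$ and $\psi_0(x)=e^{\alpha|x|/2}$,
so that $\int_\R\psi_0^2=-2/\alpha$ and $\partial_n^\pm\psi_0^2=\alpha$.
Formula~\eqref{coefficient} becomes
$$
  \lambda_0'=-\frac\alpha2\,\big(\alpha^2-\alpha_+^2-\alpha_-^2\big)
  =-\alpha\,\alpha_+\alpha_- \,.
$$
On the other hand, matching exponentials at $\pm\eps$
shows that $\lambda_\eps=-\kappa^2$, where
$$
  (2\kappa+\alpha_+)(2\kappa+\alpha_-)=\alpha_+\alpha_-\,e^{-4\kappa\eps} \,.
$$
The root near $-\alpha/2$ is
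$\kappa=-\alpha/2-\alpha_+\alpha_-\,\eps+O(\eps^2)$.
This gives the same~$\lambda_0'$, as was found in the appendix of~\cite{KK}.

\end{document}
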